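# Anonymized Histograms, One Item at a Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghazi, Kamath, Kumar, and Manurangsi (NeurIPS 2022) showed that the anonymized histogram of $n$ users can be estimated with $\ell_1$- and $\ell_2^2$-errors of $\widetilde O_\varepsilon(\sqrt n)$ in the shuffle and pan-private models of differential privacy. Their algorithms post-process a histogram that has been hashed and perturbed with discrete Laplace noise.

We give a short proof of this result. A single inequality, which charges the error to one item at a time, handles both the noise and the hashing. The proof also sharpens the $\ell_1$-error for large domains from $O_\varepsilon(\sqrt n(\log n)^{3/4})$ to $O_\varepsilon(\sqrt{n\log n})$.

## 1 Introduction

Suppose each of $n\ge2$ users holds an item of $[D]=\{1,\dots,D\}$. Their *histogram* is $\mathbf h=(h_1,\dots,h_D)$, where $h_j$ counts the users holding $j$. Sorting $\mathbf h$ in non-increasing order erases the labels and leaves the *anonymized histogram* $\mathbf n$. Degree sequences of graphs [HRMS10] and password frequency lists [BDB16] are examples, and $\mathbf n$ is the usual input for estimating symmetric properties of a distribution [ADOS17].

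Under differential privacy (DP) with a trusted curator, $\mathbf n$ can be estimated with $\ell_2^2$-error $\widetilde O_\varepsilon(\sqrt n)$ [HRMS10], and the optimal $\ell_1$-error is $\Theta_\varepsilon(\sqrt n)$ [BDB16, Sur19, Man22]. In the non-interactive local model, even counting the distinct items can require error linear in $n$ [CGKM21]. Ghazi, Kamath, Kumar, and Manurangsi [GKKM22] proved that two models in between, shuffle DP and pan-privacy, match the central error up to logarithmic factors for fixed $\varepsilon$.

Their algorithms are short, but the analysis is more involved, especially for hashing. In this paper we keep the algorithms and replace the analysis.

### 1.1 Our Results

We prove the main results of [GKKM22], namely its Theorems 1 and 2 and Corollary 3. This includes the formal versions (Theorems 9, 12, 21, and 22 there), with the same or better dependence on every parameter. The first result concerns the noise alone.

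**Theorem 1** (Informal; Theorems 7 and 14). *From a discrete Laplace-noised histogram one can estimate $\mathbf n$ with expected $\ell_1$-error $O_\varepsilon(\sqrt{(n+D)\log n})$ and expected $\ell_2^2$-error $\widetilde O_\varepsilon(\sqrt{n+D})$.*

Hashing removes the dependence on $D$.

**Theorem 2** (Informal; Theorems 10 and 14). *From a noised histogram of the items hashed into $4n$ buckets one can estimate $\mathbf n$ with expected $\ell_1$-error $O_\varepsilon(\sqrt{n\log n})$. Given a second noised hashed histogram, one can also achieve expected $\ell_2^2$-error $O_\varepsilon(\sqrt n(\log n)^{3/2})$.*

Noised histograms can be produced in both intermediate models, which gives the following.

**Corollary 3** (Proof in Appendix B). *For all $\varepsilon,\delta\in(0,1]$ there are an $\varepsilon$-DP pan-private algorithm and an $(\varepsilon,\delta)$-DP shuffle protocol whose output $\hat{\mathbf n}$ satisfies*
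$$\mathbb E\|\hat{\mathbf n}-\mathbf n\|_1=O\big(\sqrt{n\log n}/\varepsilon^{2.5}\big),\qquad \mathbb E\|\hat{\mathbf n}-\mathbf n\|_2^2=O\big(\sqrt n(\log n)^{3/2}/\varepsilon^{3.5}\big).$$

For $\varepsilon>1$ one can use the algorithms for $\varepsilon=1$. Both bounds are smaller than the corresponding ones in [GKKM22] by a factor of $(\log n)^{1/4}$.

### 1.2 Overview of Techniques

Like [Sur19, Man22, GKKM22], we work with the number of counts that reach each threshold.

**Definition 4** (Cumulative Prevalence). For $y\in\mathbb Z$, let $\mathbf u(y)\in\{0,1\}^n$ have $r$th coordinate $\mathbf 1[y\ge r]$. The *cumulative prevalence* of an integer vector $\mathbf a$ is $\Phi(\mathbf a):=\sum_j\mathbf u(a_j)$.

We write $\mathbf e_y:=\mathbf u(y)-\mathbf u(y-1)$. This is the $y$th unit vector if $y\in[n]$, and zero otherwise. Note that $\Phi(\mathbf h)=\Phi(\mathbf n)$.

**Observation 5.** *If $\mathbf a,\mathbf b$ are non-increasing with entries in $\{0,\dots,n\}$, then $\|\Phi(\mathbf a)-\Phi(\mathbf b)\|_1=\|\mathbf a-\mathbf b\|_1$.*

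Indeed, for each $r$ the sets $\{j:a_j\ge r\}$ and $\{j:b_j\ge r\}$ are nested. So both sides count the pairs $(j,r)$ for which exactly one of $a_j\ge r$ and $b_j\ge r$ holds.

**Charging One Item at a Time.** The proof in [GKKM22] fixes a threshold $r$, bounds the variance there as a function of $r$ and of the whole histogram, and then sums over $r$. We fix an item instead and look at the vector by which it perturbs $\Phi$. The *cost* of the item is the squared length of this vector times a bound on its last nonzero position. Lemma 8 says that the expected $\ell_1$-deviation is at most about $\sqrt{\log n}$ times the square root of the total expected cost. No variance at an individual threshold has to be computed.

**Noise.** An item with count $h_j$ has expected cost $O_\varepsilon(h_j+1)$, and these numbers sum to $O_\varepsilon(n+D)$. This step uses only two moments of the noise. It replaces the exponentially decaying variance bound of [GKKM22, Lemma 10] and the double sum that it feeds.

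**Hashing.** An item with count $h_j$ that shares its bucket with $L$ users of other items costs $4Lh_j$. With $B$ buckets we have $\mathbb EL\le n/B$, so the total is at most $4n^2/B$. This replaces Lemmas 15 and 16 of [GKKM22], which classify buckets by their largest item and use three negative-correlation claims and two tail bounds. The same identity that gives the cost shows that the *bias* caused by collisions is a contraction. This replaces the two hybrid arguments behind their Lemma 14.

### 1.3 Other Related Work

Several ingredients come from [GKKM22]:

- the three algorithms;
- the use of Cauchy–Schwarz with harmonic weights;
- the division of the hashing analysis into inversion and concentration;
- the coupling of two histograms that differ by one user (their Lemma 20);
- the passage from $\ell_1$ to $\ell_2^2$.

Our contribution is the per-item accounting, with the Efron–Stein inequality [ES81] as its tool, and the contraction argument. We know of no other proof of Theorems 1 and 2.

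Hillebrand, Imola, Pagh, and Sejer [HIPS26] showed that the unbiased threshold estimator of [GKKM22] is a case of a three-point formula for general functions, a discrete analogue of one in [CDD+25]. We use their formula and verify it by the recurrence that appears in [DFF26, (27)–(28)]. Wu and Pagh [WP24], building on [DNP+10], recover the non-cumulative prevalences from a noised histogram. Chen, Indyk, and Woodruff [CIW24] undo hash collisions for that problem in data streams, using Poissonization and a dynamic program.

## 2 Differential Privacy

Two datasets are *neighbors* if they differ in one user's item. A mechanism $\mathcal M$ is *$(\varepsilon,\delta)$-DP* if $\Pr[\mathcal M(S)\in E]\le e^\varepsilon\Pr[\mathcal M(S')\in E]+\delta$ for all neighbors $S,S'$ and all events $E$. It is *$\varepsilon$-DP* if this holds with $\delta=0$ [DMNS06].

**Shuffle DP** [BEM+17, EFM+19, CSU+19]. Every user sends randomized messages, and the analyzer receives all of them in random order. This shuffled list must be DP.

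**Pan-privacy** [DNP+10]. The items arrive in a stream. As in [GKKM22, Section 2], the algorithm's state at any one time must be DP.

In both models, $n$ and the hash functions are public.

**Noised Histograms.** For $p\in(0,1)$, the distribution $\mathrm{DLap}(p)$ has mass $\mu(k)=\frac{1-p}{1+p}p^{|k|}$ at $k\in\mathbb Z$. To *noise* a vector is to add an independent $\mathrm{DLap}(p)$ variable to each entry. Throughout, we write
$$x:=\frac p{(1-p)^2},\qquad C_p:=\frac{p^2}{(1-p)^5}+\frac p{1-p},\qquad \lambda:=\sum_{r=1}^n\frac1r\le1+\ln n .$$
For $Z\sim\mathrm{DLap}(p)$, summing the geometric series gives
$$\mathbb E|Z|=\frac{2p}{1-p^2}\le\frac1{1-p},\qquad \mathbb EZ^2=2x. \tag{1}$$

**Fact 6** ([DMNS06, GRS09]). *If an integer vector changes by at most $\Delta$ in $\ell_1$-norm between neighbors, then noising it with $p=e^{-\varepsilon/\Delta}$ is $\varepsilon$-DP.*

One histogram, hashed or not, has $\Delta=2$, and a pair of them has $\Delta=4$. In either case $C_p=O(\varepsilon^{-5})$ for $\varepsilon\le1$.

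## 3 Post-Processing the Noised Histogram

For $y\in\mathbb Z$, define
$$\mathbf v(y):=(1+2x)\,\mathbf u(y)-x\,\mathbf u(y-1)-x\,\mathbf u(y+1)=\mathbf u(y)+x(\mathbf e_y-\mathbf e_{y+1}).$$
Its $r$th coordinate is the estimator $f(y-r)$ of [GKKM22].

> **Algorithm 1** (small domains).
> **Input:** $y_j=h_j+Z_j$ for $j\in[D]$, with independent $Z_j\sim\mathrm{DLap}(p)$.
> Compute $\hat{\boldsymbol\varphi}:=\sum_j\mathbf v(y_j)$.
> **Return** a non-increasing $\hat{\mathbf n}\in\{0,\dots,n\}^D$ minimizing $\|\Phi(\hat{\mathbf n})-\hat{\boldsymbol\varphi}\|_1$.

**Theorem 7.** *For every $p\in(0,1)$ and every histogram $\mathbf h$ with $\|\mathbf h\|_1=n$, Algorithm 1 satisfies*
$$\mathbb E\|\hat{\mathbf n}-\mathbf n\|_1\le8\sqrt{C_p(n+D)\lambda}.$$

We begin with the inequality that serves both this section and the next.

**Lemma 8.** *Let $\mathbf X,\mathbf w_1,\dots,\mathbf w_D\in\mathbb R^n$ be bounded functions of independent random variables $\xi_1,\dots,\xi_D$. Suppose that $\mathbf X-\mathbf w_j$ does not depend on $\xi_j$, and that $\mathbf w_j$ vanishes at all coordinates beyond a possibly random $M_j\ge0$. Then*
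$$\mathbb E\|\mathbf X-\mathbb E\mathbf X\|_1\le\Big(\lambda\sum_j\mathbb E\big[M_j\|\mathbf w_j\|_2^2\big]\Big)^{1/2}.$$

*Proof.* The Efron–Stein inequality [BLM13, Theorem 3.1] gives $\operatorname{Var}X_r\le\sum_j\mathbb Ew_{j,r}^2$ for every $r$. (For a proof, let $P_j:=\mathbb E[\,\cdot\mid\xi_{\le j}]-\mathbb E[\,\cdot\mid\xi_{<j}]$. These are mutually orthogonal projections in $L^2$, and $X_r-\mathbb EX_r=\sum_jP_jX_r=\sum_jP_jw_{j,r}$.) By Cauchy–Schwarz,
$$\big(\mathbb E\|\mathbf X-\mathbb E\mathbf X\|_1\big)^2\le\Big(\sum_r\sqrt{\operatorname{Var}X_r}\Big)^2\le\lambda\sum_rr\operatorname{Var}X_r\le\lambda\sum_j\mathbb E\sum_rr\,w_{j,r}^2 .$$
Only terms with $r\le M_j$ contribute to the last sum. ∎

In this section $\mathbf X$ is a sum of independent vectors, so the Efron–Stein step is just additivity of variance.

**Lemma 9** ([GKKM22, HIPS26]). *If $h\in\mathbb Z$ and $Z\sim\mathrm{DLap}(p)$, then $\mathbb E\,\mathbf v(h+Z)=\mathbf u(h)$.*

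*Proof.* In $\sum_k\mu(k)\mathbf v(h+k)$, the coefficient of $\mathbf u(h+k)$ is
$$\frac{(1+p^2)\mu(k)-p\big(\mu(k-1)+\mu(k+1)\big)}{(1-p)^2}.$$
The sum $\mu(k-1)+\mu(k+1)$ equals $(p+1/p)\mu(k)$ for $k\ne0$, and $2p\mu(0)$ for $k=0$. So the coefficient is $\mathbf 1[k=0]$. ∎

*Proof of Theorem 7.* By Lemma 9, $\mathbb E\hat{\boldsymbol\varphi}=\Phi(\mathbf n)$. Since $\mathbf n$ is a candidate in the minimization, Observation 5 and the triangle inequality give $\|\hat{\mathbf n}-\mathbf n\|_1\le2\|\hat{\boldsymbol\varphi}-\mathbb E\hat{\boldsymbol\varphi}\|_1$.

Apply Lemma 8 to $\mathbf X=\hat{\boldsymbol\varphi}$, with $\xi_j=Z_j$ and
$$\mathbf w_j:=\mathbf v(y_j)-\mathbf u(h_j)=\big[\mathbf u(y_j)-\mathbf u(h_j)\big]+x\big[\mathbf e_{y_j}-\mathbf e_{y_j+1}\big].$$
The first bracket has at most $|Z_j|$ nonzero entries and the second has at most two. All of them are $\pm1$, and none lies beyond position $h_j+|Z_j|+1$. Thus $\|\mathbf w_j\|_2^2\le2|Z_j|+4x^2$, and we may take $M_j:=(h_j+1)(|Z_j|+1)$. By (1) and $|Z_j|\le Z_j^2$,
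$$\mathbb E\big[M_j\|\mathbf w_j\|_2^2\big]\le(h_j+1)\Big(8x+\frac{8x^2}{1-p}\Big)\le16C_p(h_j+1).$$
The last step holds because $x=\frac p{1-p}+\frac{p^2}{(1-p)^2}$ and $\frac{x^2}{1-p}=\frac{p^2}{(1-p)^5}$ are both at most $C_p$. Finally, $\sum_j(h_j+1)=n+D$. ∎

## 4 Reducing the Domain via Hashing

Let $H:[D]\to[B]$ be a uniformly random function. In this section a *histogram* is any $\mathbf a\in\mathbb Z_{\ge0}^D$ with $\|\mathbf a\|_1\le n$. Its reduced histogram has entries $a_i^{\rm red}:=\sum_{j:H(j)=i}a_j$ for $i\in[B]$. Put
$$\Gamma(\mathbf a):=\mathbb E_H\,\Phi(\mathbf a^{\rm red}).$$
By symmetry, $\Gamma(\mathbf h)=\Gamma(\mathbf n)$. Let $\mathbf n^{\rm red}$ be the sorted version of $\mathbf h^{\rm red}$.

> **Algorithm 2** (large domains).
> **Input:** the noised version of $\mathbf h^{\rm red}$.
> Run Algorithm 1 over the domain $[B]$ to get $\hat{\mathbf n}^{\rm red}$.
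> **Return** a non-increasing histogram $\hat{\mathbf n}$ with $\|\hat{\mathbf n}\|_1=n$ minimizing $\|\Gamma(\hat{\mathbf n})-\Phi(\hat{\mathbf n}^{\rm red})\|_1$.

**Theorem 10.** *For every $p\in(0,1)$, every $B\ge4n$, and every $\mathbf h$ with $\|\mathbf h\|_1=n$, Algorithm 2 satisfies*
$$\mathbb E\|\hat{\mathbf n}-\mathbf n\|_1\le4\,\mathbb E\|\hat{\mathbf n}^{\rm red}-\mathbf n^{\rm red}\|_1+8n\sqrt{\lambda/B}\le32\sqrt{C_p(n+B)\lambda}+8n\sqrt{\lambda/B}.$$

In [GKKM22, Theorem 12] the last term is $O(n\log n/\sqrt B)$. Our smaller term lets us take $B$ linear in $n$.

**Corollary 11.** *For $\varepsilon\le1$, $p=e^{-\varepsilon/2}$, and $B=4n$, Algorithm 2 is $\varepsilon$-DP and has expected $\ell_1$-error $O(\sqrt{n\log n}/\varepsilon^{2.5})$.*

To prove the theorem, we study the error caused by collisions,
$$\mathbf W(\mathbf a):=\Phi(\mathbf a^{\rm red})-\Phi(\mathbf a).$$
Fix an item $j$. Let $\mathbf a^{-j}$ be $\mathbf a$ with its $j$th entry set to zero, and let $L_j:=\sum_{i\ne j}a_i\mathbf 1[H(i)=H(j)]$ be the load that the other items put in the bucket of $j$. Restoring item $j$ raises that bucket from $L_j$ to $L_j+a_j$ and changes no other bucket. Hence
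$$\mathbf W(\mathbf a)=\mathbf W(\mathbf a^{-j})+\big[\mathbf u(L_j+a_j)-\mathbf u(L_j)-\mathbf u(a_j)\big],\qquad\mathbb EL_j\le n/B. \tag{2}$$
Both lemmas below are read off from (2).

**The Bias Is a Contraction.** First we vary $a_j$.

**Lemma 12.** *For all histograms $\mathbf a,\mathbf b$, we have $\|\mathbb E\mathbf W(\mathbf a)-\mathbb E\mathbf W(\mathbf b)\|_1\le\frac{2n}B\|\mathbf a-\mathbf b\|_1$.*

*Proof.* We can walk from $\mathbf a$ down to $\min(\mathbf a,\mathbf b)$ and up to $\mathbf b$ in $\|\mathbf a-\mathbf b\|_1$ unit steps, and the total count never exceeds $n$. So we may assume that $\mathbf b$ is $\mathbf a$ with $a_j$ increased by one. Then (2) gives
$$\mathbf W(\mathbf b)-\mathbf W(\mathbf a)=\mathbf e_{L_j+a_j+1}-\mathbf e_{a_j+1}.$$
This vector is zero if $L_j=0$, and its $\ell_1$-norm is at most $2$ otherwise. Its expected norm is therefore at most $2\,\mathbb EL_j\le2n/B$. ∎

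**Concentration.** Next we vary $H(j)$.

**Lemma 13.** *We have $\mathbb E\|\Phi(\mathbf h^{\rm red})-\Gamma(\mathbf h)\|_1\le2n\sqrt{\lambda/B}$.*

*Proof.* The vector inside the norm is $\mathbf W(\mathbf h)-\mathbb E\mathbf W(\mathbf h)$. Apply Lemma 8 to $\mathbf X=\mathbf W(\mathbf h)$, with $\xi_j=H(j)$ and with $\mathbf w_j$ the bracket in (2) for $\mathbf a=\mathbf h$. This is allowed because $\mathbf W(\mathbf h^{-j})$ does not depend on $H(j)$.

Let $s\le t$ be the numbers $L_j$ and $h_j$ in sorted order. Then $\mathbf w_j$ is $-1$ on positions $1,\dots,s$, is $+1$ on positions $t+1,\dots,t+s$, and is zero elsewhere. Taking $M_j:=2t$ gives
$$M_j\|\mathbf w_j\|_2^2=2t\cdot2s=4L_jh_j .$$
The expectations of these costs sum to at most $4n^2/B$. ∎

**Combining the Two.** It remains to apply the triangle inequality.

*Proof of Theorem 10.* Since $\Gamma=\Phi+\mathbb E\mathbf W$ and $B\ge4n$, Observation 5 and Lemma 12 give $\|\Gamma(\hat{\mathbf n})-\Gamma(\mathbf n)\|_1\ge\frac12\|\hat{\mathbf n}-\mathbf n\|_1$. As $\mathbf n$ is a candidate in the minimization,
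$$\|\hat{\mathbf n}-\mathbf n\|_1\le4\|\Phi(\hat{\mathbf n}^{\rm red})-\Gamma(\mathbf n)\|_1\le4\|\hat{\mathbf n}^{\rm red}-\mathbf n^{\rm red}\|_1+4\|\Phi(\mathbf h^{\rm red})-\Gamma(\mathbf h)\|_1,$$
where the second step uses Observation 5 again. Take expectations. Lemma 13 bounds the last term, and Theorem 7, applied conditionally on $H$, bounds the one before it. ∎

## 5 Conclusions and Future Directions

The errors due to noise and to hashing both follow from Lemma 8, by adding up a cost that is linear in each item's count. The applications in [GKKM22] to entropy, support coverage, and support size use only the $\ell_1$ guarantee, so Corollary 11 can be substituted there.

The factor $\sqrt{\log n}$ now enters at a single place, the Cauchy–Schwarz step of Lemma 8. We do not know whether some other protocol in these models avoids it, nor whether $\varepsilon^{-2.5}$ is optimal. Our proof still needs a fully random hash function. We have also not addressed running time, which is not part of the theorems above and is treated separately in [GKKM22, Appendix D].

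## Appendix A: Extension to $\ell_2^2$-error

This step follows [GKKM22, Appendix B], with the two domain sizes treated together. Vectors of different lengths are compared after padding with zeros.

> **Algorithm 3** ($\ell_2^2$-error).
> **Input:** an estimate $\mathbf a$ of $\mathbf n$, and a noised histogram $\mathbf y$ with $m$ entries.
> Set $\gamma:=\ln(2n^2m)/\ln(1/p)$. Let $\mathbf s$ be $(\max(y_i,0))_i$ sorted in non-increasing order.
> **Return** a non-increasing $\hat{\mathbf n}\in\mathbb Z_{\ge0}^D$ minimizing $\|\hat{\mathbf n}-\mathbf a\|_1$ subject to $\|\hat{\mathbf n}\|_1=n$ and $\|\hat{\mathbf n}-\mathbf s\|_\infty\le\gamma$. If there is none, return zero.

**Theorem 14.** *Let $\mathbf y$ be the noised version of either (i) $\mathbf h$ itself, or (ii) $\mathbf h$ hashed uniformly into $m$ buckets. Put $\theta:=2$ in case (i) and $\theta:=2+n^4/m$ in case (ii). For any estimate $\mathbf a$, possibly dependent on $\mathbf y$, with $R:=\mathbb E\|\mathbf a-\mathbf n\|_1$, Algorithm 3 satisfies*
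$$\mathbb E\|\hat{\mathbf n}-\mathbf n\|_1\le2R+\theta,\qquad\mathbb E\|\hat{\mathbf n}-\mathbf n\|_2^2\le4\gamma R+\theta .$$

*Proof.* Call the outcome *good* if every noise value has magnitude at most $\gamma$ and, in case (ii), no two items with positive counts collide. The first condition fails with probability at most $2mp^\gamma=1/n^2$, and the second with probability at most $n^2/(2m)$. On a bad outcome both errors are at most $2n^2$, so bad outcomes contribute at most $\theta$.

On a good outcome we have $\|\mathbf s-\mathbf n\|_\infty\le\gamma$, because neither taking positive parts nor sorting increases $\ell_\infty$-distances. So $\mathbf n$ is feasible, which gives $\|\hat{\mathbf n}-\mathbf n\|_1\le2\|\mathbf a-\mathbf n\|_1$ and $\|\hat{\mathbf n}-\mathbf n\|_\infty\le2\gamma$. The product of these two bounds is a bound on $\|\hat{\mathbf n}-\mathbf n\|_2^2$. ∎

Case (i), with $\mathbf a$ from Algorithm 1, gives the bound of [GKKM22, Theorem 21] and completes Theorem 1. Case (ii), with $\mathbf a$ from Algorithm 2, gives the bound of their Theorem 22. Taking $B=4n$ and $m=n^4$ completes Theorem 2.

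## Appendix B: On the Two Privacy Models

The implementation is standard and is the one used in [GKKM22]. It relies on the following result.

**Fact 15** ([IKOS06, BBGN20, GMPV20]). *For all integers $n,Q\ge2$ and all $\eta>0$ there is a $k$ with the following property. Let each of $n$ users split an input in $\mathbb Z_Q$ into $k$ uniformly random additive shares, and let all the shares be shuffled. Then any two input vectors with the same sum give output distributions within total variation distance $\eta$.*

*Proof of Corollary 3.* Take $p=e^{-\varepsilon/4}$ and two hashed histograms, with $4n$ and $n^4$ buckets. Let $\mathbf y$ be their noised concatenation, which has $N=4n+n^4$ entries. By Fact 6, $\mathbf y$ is $\varepsilon$-DP for every choice of the hash functions. By Theorems 10 and 14, running Algorithms 2 and 3 on $\mathbf y$ achieves the stated errors. It remains to produce $\mathbf y$.

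A pan-private algorithm initializes its $N$ counters with the noise and increments two of them for each arriving item. Its state is always the vector $\mathbf y$ of the prefix seen so far, so it is $\varepsilon$-DP.

For the shuffle model, note that $\mathrm{DLap}(p)$ is the law of a difference of two independent geometric variables. It is therefore the law of a sum of $n$ independent differences of negative binomial variables with shape $1/n$. For each counter, each user adds one such difference to their own $0/1$ contribution and reduces the result modulo $Q$. The user then sends additive shares of it, tagged with the counter's index.

By Fact 15, the shuffled messages are within total variation distance $N\eta$ of a randomized function of $\mathbf y\bmod Q$. They are thus $(\varepsilon,(1+e^\varepsilon)N\eta)$-DP, and we take $\eta=\delta/((1+e^\varepsilon)N)$.

Summing the shares recovers $\mathbf y$ unless some $|y_i|\ge Q/2$. For large enough $Q$ this has probability at most $1/n^2$. Both errors of Algorithm 3 are always at most $2n^2$, so this event adds at most $2$ to their expectations. ∎
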